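# A short elementary proof of the Boca–Zaharescu theorem on free path lengths in the periodic Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boca and Zaharescu computed the limit distributions of the free path length and of the geometric free path length in the planar periodic Lorentz gas, with error $O(\varepsilon^{1/8-\delta})$. We give a short self-contained proof of both results, with error $O(\varepsilon^{1/4-\delta})$ uniformly in the path length. It uses no three-strip partition, no homogeneous dynamics, and no Weil bound.

## 1. Introduction

### The theorem

Remove from the plane the open discs $D_z$ of radius $\varepsilon$ centred at the points $z\in\mathbb Z^2$. Let $\tau(y,\omega)$ be the distance travelled from $y$ in the unit direction $\omega$ until a disc is hit.

Let $P_\varepsilon(t)$ be the probability that $2\varepsilon\tau>t$ when $\omega$ is uniform and $y$ is uniform in the complement of the discs modulo $\mathbb Z^2$. Let $G_\varepsilon(t)$ be the probability of the same event under the normalized Liouville measure $\nu$. This is the probability measure proportional to $(\omega\cdot y)\,dy\,d\omega$ on $\{y\in\partial D_0,\ \omega\cdot y>0\}$.

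Put $F(r)=1$ for $r\ge1$ and, with $0\ln 0=0$,
$$F(r)=r+2(1-r)^2\ln(1-r)-\tfrac12(1-2r)^2\ln|1-2r|\qquad(0<r<1).$$
Taylor expansion gives $F(r)=O(r^3)$ as $r\to 0$, so we may define
$$g(t)=\frac6{\pi^2}F(1/t),\qquad G(t)=\int_t^\infty g(s)\,ds,\qquad P(t)=\int_t^\infty G(s)\,ds .$$

**Theorem.** *For every $\delta>0$, uniformly in $t\ge0$ and $0<\varepsilon\le 1/8$,*
$$G_\varepsilon(t)=G(t)+O_\delta\big(\varepsilon^{1/4-\delta}(1+t)^{-9/8}\big),\tag{1}$$
$$P_\varepsilon(t)=P(t)+O_\delta\big(\varepsilon^{1/4-\delta}\big).\tag{2}$$

The proof occupies Sections 2–4. Section 5 checks by differentiation that $P$ and $G$ are the functions printed in [BZ]. The theorem therefore contains Theorems 1 and 2 of [BZ]. Section 6 deduces their evaluation of the Friedman–Kubo–Oono constant.

### Previous work

Bourgain, Golse and Wennberg [BGW] found the order of magnitude of $P_\varepsilon$. Dahlqvist [D] found the density $g$, but did not prove the equidistribution that his argument needs. Caglioti and Golse [CG1, CG2] obtained limit results after averaging over $\varepsilon$, using a three-strip partition of the torus.

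I know of three approaches that prove the existence of the limit.

- Boca and Zaharescu [BZ] gave the first proof, with error $O(\varepsilon^{1/8-\delta})$. They replace discs by slits on short intervals of directions and apply the three-strip partition. They then use Weil's bound for Kloosterman sums, separately for each of the two distributions and for each of three ranges of $t$.
- Bykovskii and Ustinov [BU] obtained, by number-theoretic methods, the finer limit law that also records the impact parameters.
- Marklof and Strömbergsson [MS1] proved convergence in every dimension by equidistribution on spaces of lattices, and evaluated the planar limit in [MS2]. Their evaluation is short, but it rests on [MS1] and gives no rate. Li [Li] obtains a polynomial rate, with an unspecified exponent, from effective equidistribution theorems.

### What is new

The contribution is the proof, which rests on two observations.

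1. For a fixed direction, the impact parameters that lead from $D_0$ directly to $D_v$ form the intersection of two *concentric* intervals. This gives one exact formula, (6), for the probability that $D_v$ is hit next. It holds for discs of positive radius and needs no case distinctions.
2. The resulting weight is an explicit superposition, (10), of indicator functions of rectangles. A counting estimate for rectangles therefore passes to $G_\varepsilon$ without smoothing and without loss in the exponent.

Because nothing is lost, Kloosterman's elementary bound suffices, and we prove it in a few lines. Because the error in (1) is integrable, (2) follows by one integration.

Several ideas are borrowed. Summing over the target disc and using its Farey neighbours is Dahlqvist's plan [D]. The fact that only two lattice points can obstruct a flight appears, in the limiting model, in [MS2]. Lemma 2 is Kloosterman's fourth-moment argument [K]. Identity (12) is the standard Santaló-type formula; see [DDG]. I claim no record for the exponent $1/4$.

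Beyond calculus and finite Fourier series, the proof of the theorem uses only textbook facts: irrational lines are dense in the torus, Möbius inversion, Gauss's lattice point count, and the bounds $q/\varphi(q)\le d(q)\ll_\delta q^\delta$ for the divisor function.

Throughout, $z_+=\max(z,0)$. We may assume $\delta\le1/8$. Implied constants depend at most on $\delta$.

## 2. The probability of hitting a given disc

For an outgoing state $(y,\omega)$ on $\partial D_0$, put
$$h(z)=\omega_1z_2-\omega_2z_1,\qquad p=h(y)\in(-\varepsilon,\varepsilon).$$
The pair $(p,\omega)$ determines the state, and $d\nu=dp\,d\omega/(4\pi\varepsilon)$. We discard the null set of states whose line has rational direction or is tangent to some disc.

The line $\{h=p\}$ meets $D_z$ exactly when $z$ lies in the strip
$$S=\{z:\ |h(z)-p|<\varepsilon\}.$$
It meets these discs in the order of increasing $\omega\cdot z$, because the chords are disjoint and are centred at the projections of the points $z$. Let $D_v$ be the next disc after $D_0$. Then $v$ is primitive, since $S$ is convex, and
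$$\big|\tau-|v|\big|\le2\varepsilon.\tag{3}$$

Write $\Pi(v)$ for the probability that the next disc is $D_v$. Hitting $D_v$ requires $|h(v)|<2\varepsilon$, so the eight vectors with $0<|v|\le\sqrt2$ have total probability $O(\varepsilon)$. The other primitive vectors fall into orbits of size eight under the symmetries of the square, with representatives
$$V=\{(q,a):\ 0<a<q,\ \gcd(a,q)=1\}.$$
For $v=(q,a)\in V$, let $\bar a\in(0,q)$ be the inverse of $a$ modulo $q$, and set
$$s_v=2\varepsilon|v|,\qquad x_v=\frac{\bar a}q,\qquad \rho_v=\frac{8\varepsilon}{\pi|v|}.$$
For $s>0$ and $0\le x\le1$, define
$$W(s,x)=\int_{-1}^1\min\Big\{1-|\theta|,\ \frac2s-1+(1-2x)\theta\Big\}_+d\theta.\tag{4}$$

**Lemma 1.** *For $v\in V$,*
$$8\,\Pi(v)=\rho_v\,W(s_v,x_v)+O\Big(\frac{\varepsilon}{|v|^3(1+s_v)}\Big).$$

*Proof.* Write $x=x_v$ and $s=s_v$. The vectors
$$w=xv-(0,1/q)=\Big(\bar a,\frac{a\bar a-1}q\Big),\qquad u=v-w=(1-x)v+(0,1/q)$$
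form a basis of $\mathbb Z^2$, since $\det(w,u)=1$. Their first coordinates are positive and add up to $q$.

Assume $v\in S$ and $\omega\cdot v>0$, which is necessary for hitting $D_v$. We claim that $D_v$ is the next disc if and only if
$$h(w)+\varepsilon\le p\le h(u)-\varepsilon.\tag{5}$$

The vector from one lattice point of $S$ to a later one makes an angle less than $\arcsin2\varepsilon<\pi/8$ with $\omega$. This applies in particular to $v$, whose argument lies in $(0,\pi/4)$. Hence $\omega_1>0$, and every such vector has positive first coordinate. So $D_v$ is next exactly when $S$ contains no lattice point with first coordinate in $(0,q)$.

If there is no such point, then $u,w\notin S$. But $u$ lies vertically above $(1-x)v\in S$, and $w$ lies vertically below $xv\in S$. This gives (5).

Conversely, (5) implies $h(w)<0<h(u)$. A lattice point $z=mu+nw$ with first coordinate in $(0,q)$ has either $m\ge1,\ n\le0$ or $m\le0,\ n\ge1$. Then $h(z)\ge h(u)$ or $h(z)\le h(w)$ respectively, so $z\notin S$. This proves the claim.

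Now fix $\omega$ with $\omega\cdot v>0$ and $h(v)=2\varepsilon\theta$, where $|\theta|<1$. The conditions $0,v\in S$ confine $p$ to an interval of length $2\varepsilon(1-|\theta|)$. Condition (5) confines it to an interval of length
$$\big(h(u)-h(w)-2\varepsilon\big)_+=2\varepsilon\Big(\frac{\omega_1}{\varepsilon q}-1+(1-2x)\theta\Big)_+ .$$
Both intervals are centred at $h(v)/2$, so their intersection has the smaller of the two lengths. The sine of the angle from $\omega$ to $v$ is $2\varepsilon\theta/|v|$. Changing variables from $\omega$ to $\theta$ therefore gives
$$\Pi(v)=\frac\varepsilon\pi\int_{-1}^1\min\Big\{1-|\theta|,\ \frac{\omega_1}{\varepsilon q}-1+(1-2x)\theta\Big\}_+\frac{d\theta}{\sqrt{|v|^2-4\varepsilon^2\theta^2}}.\tag{6}$$

Here $\omega_1=q/|v|+O(\varepsilon/|v|)$ and $q>|v|/\sqrt2$, so $\omega_1/(\varepsilon q)=2/s+O(|v|^{-2})$. The square root equals $|v|(1+O(|v|^{-2}))$. Finally, the integrands of (4) and (6) both vanish unless $1-|\theta|<1/(\varepsilon q)<3/s$. The errors are thus confined to a set of $\theta$ of measure $O(1/(1+s))$. ∎

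## 3. Equidistribution of the points $(s_v,x_v)$

Fix $q\ge2$. Write $e(z)=e^{2\pi iz}$ and
$$\mathrm{Kl}(m,n)=\sum_{a\in(\mathbb Z/q\mathbb Z)^\times}e\Big(\frac{ma+n\bar a}q\Big).$$
Bounding $\gcd(n,q)$ by the sum of the common divisors of $n$ and $q$ gives
$$\sum_{n=1}^q\gcd(n,q)\le q\,d(q),\qquad\sum_{n=1}^q\frac{\gcd(n,q)}n\le d(q)(1+\ln q).\tag{7}$$

**Lemma 2 (Kloosterman).** $\ |\mathrm{Kl}(m,n)|^4\le2q^3d(q)^3\gcd(n,q)$.

*Proof.* By orthogonality, $\sum_{m,n\bmod q}|\mathrm{Kl}(m,n)|^4=q^2M$, where $M$ counts the quadruples of units with
$$a_1+a_2\equiv a_3+a_4,\qquad\bar a_1+\bar a_2\equiv\bar a_3+\bar a_4 \pmod q.$$
Multiply the second congruence by $a_1a_2a_3a_4$ and eliminate $a_4$ with the first. The result is
$$(a_1+a_2)(a_1-a_3)(a_2-a_3)\equiv0 .$$
Call the three factors $X,Y,Z$. The additive map $(a_1,a_2,a_3)\mapsto(X,Y,Z)$ has kernel $\{(c,c,c):2c\equiv0\}$, so it is at most two-to-one. Given $X$ and $Y$, there are $\gcd(XY,q)\le\gcd(X,q)\gcd(Y,q)$ choices of $Z$. By (7), $M\le2q^2d(q)^2$.

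For each unit $k$ we have $\mathrm{Kl}(m,n)=\mathrm{Kl}(\bar km,kn)$. As $k$ varies, $kn$ takes at least $\varphi(q)/\gcd(n,q)$ values. Hence
$$\frac{\varphi(q)}{\gcd(n,q)}\,|\mathrm{Kl}(m,n)|^4\le2q^4d(q)^2 ,$$
and $\varphi(q)\ge q/d(q)$ finishes the proof. ∎

**Lemma 3.** *For every $T\ge0$ and every interval $J\subseteq[0,1]$,*
$$\sum_{v\in V:\ s_v\le T,\ x_v\in J}\rho_v=\frac6{\pi^2}\,T\,|J|+O\big(\varepsilon^{1/4-\delta}\,T^{3/4+\delta}\big).$$

*Proof.* Let $N(R)$ count the $v\in V$ with $|v|\le R$ and $x_v\in J$. We first show that
$$N(R)=\frac3{4\pi}R^2|J|+O(R^{7/4+\delta})\qquad(R>0).\tag{8}$$
This is trivial for $R<2$. For $2\le q\le R$, consider the sets of consecutive integers
$$A=\{0<a<q:\ q^2+a^2\le R^2\},\qquad B=\{0<b<q:\ b/q\in J\}.$$
Put $\hat A(m)=q^{-1}\sum_{a\in A}e(-ma/q)$, and define $\hat B$ likewise. Summing a geometric series shows that $|\hat A(m)|$ and $|\hat B(m)|$ are at most $1/(1+|m|)$ for $|m|\le q/2$.

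By Fourier inversion, the number of units $a\in A$ with $\bar a\in B$ is
$$\sum_{-q/2<m,n\le q/2}\hat A(m)\hat B(n)\,\mathrm{Kl}(m,n).$$
Since $\hat B(0)=|J|+O(1/q)$, the terms with $n=0$ contribute $|J|\cdot\#\{a\in A:\gcd(a,q)=1\}+O(1)$. By Lemma 2 and (7), the other terms contribute
$$\ll q^{3/4}d(q)^{7/4}(1+\ln q)^2\ll q^{3/4+\delta}.$$
Summing over $q$ proves (8), because Möbius inversion gives
$$\#\{v\in V:|v|\le R\}=\sum_{k\le R}\mu(k)\Big(\frac{\pi R^2}{8k^2}+O\Big(\frac Rk\Big)\Big)=\frac3{4\pi}R^2+O(R\ln R).$$

By partial summation,
$$\sum_{|v|\le R,\ x_v\in J}\frac1{|v|}=\frac{N(R)}R+\int_0^R\frac{N(r)}{r^2}\,dr=\frac3{2\pi}R\,|J|+O(R^{3/4+\delta}).$$
Take $R=T/(2\varepsilon)$ and multiply by $8\varepsilon/\pi$. ∎

## 4. Proof of the theorem

**Step 1: the average of $W$.** We claim that
$$\int_0^1W(s,x)\,dx=F(r),\qquad r=1/s.\tag{9}$$
If $r\ge1$, the minimum in (4) is always $1-|\theta|$, so $W=1$.

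Let $r<1$. By the symmetry $(\theta,x)\mapsto(-\theta,1-x)$, we may integrate over $\theta>0$ and double. As $x$ runs over $[0,1]$, the second entry $z$ of the minimum is uniformly distributed on $[2r-1-\theta,\ 2r-1+\theta]$. Also
$$\min\{1-\theta,z\}_+=z_+-(z-1+\theta)_+ .$$
Integrating first in $x$, we find that the left side of (9) is $\frac12K(2r-1)-2K(r-1)$, where for $|c|<1$
$$\begin{aligned}K(c)&=\int_0^1\frac{(c+\theta)_+^2-(c-\theta)_+^2}\theta\,d\theta\\ &=4c_+^2+\int_{|c|}^1\frac{(c+\theta)^2}\theta\,d\theta=\frac12+2c+\frac32c^2-c^2\ln|c| .\end{aligned}$$
Substituting gives (9).

**Step 2: summation over $v$.** For $\alpha\ge0$, the quantity $\min\{\alpha,\beta\}_+$ is the measure of $\{\eta:0<\eta<\alpha,\ \eta\le\beta\}$. Use this in (4), and change variables by $\eta=2r-1+(1-2x)\theta$. This gives
$$W(s,x)=2\int_0^1\!\!\int_{-1}^1\mathbf 1[s\le1/r]\;\mathbf 1[x\in J_{r,\theta}]\;d\theta\,dr,\tag{10}$$
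where
$$J_{r,\theta}=\{x\in[0,1]:\ 0<2r-1+(1-2x)\theta<1-|\theta|\}.$$
The set $J_{r,\theta}$ is an interval, and it is empty unless $1-|\theta|<2r<2$. This justifies the range of $r$ in (10). It also shows that, for each $r$, only a set of $\theta$ of measure at most $4r$ contributes.

Apply Lemma 3 to each rectangle $(t,1/r]\times J_{r,\theta}$ and integrate over $r$ and $\theta$:
$$\sum_{v\in V:\ s_v>t}\rho_vW(s_v,x_v)=\frac6{\pi^2}\int_t^\infty\!\!\int_0^1W(s,x)\,dx\,ds+O\Big(\varepsilon^{1/4-\delta}\int_0^{\min(1,1/t)}r^{1/4-\delta}\,dr\Big).$$
By (9), the main term is $G(t)$. The error is $O(\varepsilon^{1/4-\delta}(1+t)^{-9/8})$.

Let $H(t)$ be the probability that the next disc $D_v$ satisfies $2\varepsilon|v|>t$. Since $\sum_{s_v>t}|v|^{-3}\ll(1+t)^{-1}$, the errors in Lemma 1 contribute $O(\varepsilon(1+t)^{-2})$ to $H(t)$. The eight shortest vectors contribute $O(\varepsilon)$, and only when $t<1$. Therefore
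$$H(t)=G(t)+O\big(\varepsilon^{1/4-\delta}(1+t)^{-9/8}\big)\qquad(t\ge0).\tag{11}$$
By (3),
$$H(t+4\varepsilon^2)\le G_\varepsilon(t)\le H\big((t-4\varepsilon^2)_+\big).$$
Since $g(t)\ll(1+t)^{-3}$, estimate (11) implies (1).

**Step 3: from $G_\varepsilon$ to $P_\varepsilon$.** Modulo $\mathbb Z^2$, almost every interior state is uniquely of the form $(y+\sigma\omega,\omega)$, with $(y,\omega)$ outgoing on $\partial D_0$ and $0<\sigma<\tau(y,\omega)$. Its free path is $\tau(y,\omega)-\sigma$. In these coordinates Lebesgue measure is $d\sigma\,dp\,d\omega$, and its total mass is $2\pi(1-\pi\varepsilon^2)$. Hence
$$(1-\pi\varepsilon^2)P_\varepsilon(t)=\frac1{2\pi}\iint\Big(\tau-\frac t{2\varepsilon}\Big)_+dp\,d\omega=\int(2\varepsilon\tau-t)_+\,d\nu=\int_t^\infty G_\varepsilon(s)\,ds.\tag{12}$$
Integrating (1) gives (2). ∎

*Remark.* If Weil's bound replaces Lemma 2, then $3/4$ becomes $1/2$ in Section 3. The same proof then gives (1) and (2) with $\varepsilon^{1/2-\delta}$.

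## 5. Agreement with the formulas of Boca and Zaharescu

The functions appearing in [BZ] are
$$\psi=\frac{(1-x)^2}x\Big(2\ln\frac{t-x}{t-2x}-\frac tx\ln\frac{(t-x)^2}{t(t-2x)}\Big),\qquad\tilde\psi=\frac{(1-x)^2}{x^2}\ln\frac{(t-x)^2}{t(t-2x)},$$
$$\phi=\frac{1-t}x\ln\frac1{t-x}+\frac{(t-x)(x-t+1)}x+\frac{(1-x)^2}x\Big(2\ln\frac{t-x}{1-x}-\frac tx\ln\frac{t-x}{t(1-x)}\Big),$$
$$\tilde\phi=\frac1x\ln\frac1{t-x}+\frac{(1-x)^2}{x^2}\ln\frac{t-x}{t(1-x)}.$$
Their limits are $\frac6{\pi^2}\mathcal P$ and $\frac6{\pi^2}\mathcal G$, defined as follows. For $0<t\le1$,
$$\mathcal P(t)=\frac{\pi^2}6(1-t)+\frac{t^2}2,\qquad\mathcal G(t)=\frac{\pi^2}6-t .$$
For $t>1$, with $b=\min(1,t-1)$,
$$\mathcal P(t)=\int_0^b\psi\,dx+\int_b^1\phi\,dx,\qquad\mathcal G(t)=\int_0^b\tilde\psi\,dx+\int_b^1\tilde\phi\,dx+b-1-b\ln b .$$

**Proposition.** $P=\frac6{\pi^2}\mathcal P$ *and* $G=\frac6{\pi^2}\mathcal G$.

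*Proof.* It suffices to show that $\mathcal P$ and $\mathcal G$ are continuous, vanish at infinity, and satisfy $\mathcal P'=-\mathcal G$ and $\mathcal G'(t)=-F(1/t)$ for $t\ne1,2$.

*Continuity.* For $x<b$ we have $t-2x>1-x$. For $b<x<1$ we have $t-1<x$ and $1-x<t-x<1$. Together with $\ln(1+y)\le y$, these show that all four integrands are $O\big(\frac1x\ln\frac1{1-x}\big)$ on their ranges, uniformly in $t>1$. Dominated convergence gives continuity on $(1,\infty)$ and the limit $0$ at infinity. It also gives
$$\mathcal P(1+)=\int_0^1(1-x)\,dx=\frac12,\qquad\mathcal G(1+)=\int_0^1\frac1x\ln\frac1{1-x}\,dx-1=\frac{\pi^2}6-1,$$
so both functions are continuous at $1$.

*Derivatives.* The case $t<1$ is immediate. For $t>1$ put $r=1/t$. Differentiation and partial fractions give
$$\partial_t\psi=-\tilde\psi,\qquad\partial_t\phi=-\tilde\phi+1-\frac{2(t-1)}x+\frac{t-1}{t-x},$$
$$-\partial_t\tilde\psi=r-\frac{2(1-r)^2}{t-x}+\frac{(1-2r)^2}{t-2x},\qquad-\partial_t\tilde\phi=r+\frac{r(1-r)}x+\frac{r-(1-r)^2}{t-x}.$$
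At $x=t-1$ we have $\psi=\phi$ and $\tilde\psi=\tilde\phi$, so the moving endpoint contributes nothing. Also
$$\int_b^1\frac{dx}x=\int_b^1\frac{dx}{t-x}=-\ln b .$$
The rational terms in $\partial_t\phi$ therefore integrate to $1-b+b\ln b$, which proves $\mathcal P'=-\mathcal G$. Similarly,
$$-\mathcal G'(t)=r+2(1-r)^2\ln\big(b(1-br)\big)-\tfrac12(1-2r)^2\ln(1-2br).$$
In both cases, $b=1$ and $b=t-1$, we have $b(1-br)=1-r$ and $1-2br=|1-2r|$. So the right side is $F(r)$. ∎

## 6. The Friedman–Kubo–Oono constant

The following is Theorem 3(i) of [BZ], with a rate added.

**Corollary.**
$$\ln\int\tau\,d\nu-\int\ln\tau\,d\nu=C+O_\delta(\varepsilon^{1/4-\delta}),\qquad C=3\ln2-\frac{9\zeta(3)}{4\zeta(2)}.$$

*Proof.* By (12) with $t=0$, the left side equals $\ln(1-\pi\varepsilon^2)-\int\ln(2\varepsilon\tau)\,d\nu$. By Fubini's theorem,
$$\int\ln(2\varepsilon\tau)\,d\nu=\int_0^\infty\big(G_\varepsilon(t)-\mathbf 1[t<1]\big)\frac{dt}t .$$
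For $t\le\varepsilon$ we have $G_\varepsilon(t)=1$, because $\tau\ge1-2\varepsilon$, while $G(t)=1+O(t)$. For $t>\varepsilon$ we use (1), and absorb a logarithm by adjusting $\delta$. This proves the estimate with $C=-\int_0^\infty g(t)\ln t\,dt$.

Integration by parts gives
$$\zeta(2)\,C=\int_0^1F'(r)\,\frac{1+\ln r}r\,dr,\qquad F'(r)=2(1-2r)\ln|1-2r|-4(1-r)\ln(1-r).$$
Since $(1-z)\log(1-z)=-z+\sum_{n\ge2}z^n/(n(n-1))$, termwise integration gives
$$\int_0^1(1-zr)\log(1-zr)\,\frac{1+\ln r}r\,dr=\mathrm{Li}_3(z)-z$$
for $|z|<1$. By analytic continuation this holds for all complex $z\notin[1,\infty)$. Letting $z\to1$ and $z\to2$ and taking real parts, we get
$$\zeta(2)\,C=2\,\mathrm{Re}\,\mathrm{Li}_3(2)-4\zeta(3).$$
The classical value $\mathrm{Re}\,\mathrm{Li}_3(2)=\frac78\zeta(3)+\frac{\pi^2}4\ln2$ (see [Le, Chapter 6]) finishes the proof. ∎

*Remark on the entropy.* Sinai's formula (see [Ch]) states that the billiard map has entropy $\int\ln(1+\tau B)\,d\nu$. Here $B$ is the curvature of the outgoing unstable front. It satisfies $0\le B-2/(\varepsilon\cos\beta)\le1/\inf\tau$, where $\beta$ is the angle of reflection. Thus $1+\tau B=\frac{2\tau}{\varepsilon\cos\beta}(1+O(\varepsilon))$. Since $\int\ln\cos\beta\,d\nu=\ln2-1$, the Corollary shows that the entropy is
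$$-2\ln\varepsilon+1-\ln2-C+O_\delta(\varepsilon^{1/4-\delta}).$$
The constant $2-C$ printed in [BZ, Theorem 3(ii)], which is deduced there from a quoted relation, should accordingly read $1-\ln2-C$. This does not affect the distribution theorems.
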